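\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\si}{\sigma}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[A Positivstellensatz for quantum cohomology]
{A Positivstellensatz for quantum cohomology of flag varieties and totally positive Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any flag variety $G/P$ we determine which quantum cohomology classes become Schubert positive after multiplication by a Schubert positive class. They are the classes which are positive on the Schubert positive part of the spectrum and satisfy a Harnack inequality there. In type $A$ they are also the subtraction-free expressions in the solid minors of a Toeplitz matrix. In particular every quantum Schubert class and every $k$-Schur function has such an expression. The proof rests on a product formula which gives all Schubert classes on the positive part up to a bounded factor.
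\end{abstract}
\maketitle

\section{Introduction}

A rational function is called \emph{subtraction-free} if it is a quotient of two nonzero polynomials with nonnegative coefficients. Such a function is positive on the positive orthant. The following converse, which extends a theorem of P\'olya, is due to Handelman.

\begin{thm}[\cite{Ha}]\label{t:Ha}
A nonzero real Laurent polynomial $F$ in $m$ variables is subtraction-free if and only if, for every face of its Newton polytope (including the polytope itself), the sum of the terms of $F$ on that face is positive on $\R_{>0}^m$.
\end{thm}

The condition holds whenever $F/B$ lies between two positive constants on $\R^m_{>0}$ for some $B$ with positive coefficients, as one sees by passing to initial forms.

Now let $X$ be the group of unipotent lower-triangular $n\times n$ Toeplitz matrices $x=(h_{i-j})$, where $h_0=1$ and $h_i=0$ for $i<0$. Its solid minors are
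\[
T_{a,b}=\det(h_{b+i-j})_{i,j=1}^a ,\qquad a,b\ge 0,\quad a+b\le n,
\]
and $\Delta_b=T_{n-b,b}$ are the corner minors. If the $h_i$ are read as complete symmetric functions, then the $T_{a,b}$ are rectangular Schur functions, and the $k$-Schur functions with $k=n-1$ form a basis of $\R[h_1,\dots,h_{n-1}]$.

Let $X_{>0}$ consist of the $x$ whose minors are all nonnegative and whose corner minors are nonzero. Rietsch \cite{R1} proved that the corner minors identify $X_{>0}$ with $\R_{>0}^{n-1}$, and that $X_{>0}$ is the locus where the quantum Schubert classes of the flag variety are positive. Lam and Rietsch \cite{LR} obtained the analogue in general type. These theorems say that minors and Schubert classes have the same positive \emph{points}. Rietsch's proof that a Schubert class is positive on $X_{>0}$ is topological, and leaves open whether an algebraic identity accounts for it. We show that one does, and we characterize all the \emph{functions} which are positive for such a reason.

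\begin{prop}\label{p:intro}
For $f\in\R[h_1,\dots,h_{n-1}]$ the following are equivalent.
\begin{enumerate}
\item[(a)] $f$ is a subtraction-free expression in the $T_{a,b}$.
\item[(b)] $f$ is a quotient of two nonzero nonnegative combinations of $(n-1)$-Schur functions.
\item[(c)] $f$ is positive on $X_{>0}$, and there is a constant $C$ such that $f(x)\le Cf(x')$ whenever the corner minors of $x,x'\in X_{>0}$ agree within a factor of $2$.
\end{enumerate}
\end{prop}

This is a special case of Theorem~\ref{t:main}, in which the equivalence of (b) and (c) is proved for every $G/P$.

The result has two limitations. It gives the existence of subtraction-free expressions, without a closed form or a bound on their size. It also falls short of the central open problem in this area, a combinatorial rule for the Gromov--Witten invariants, whose nonnegativity we take from geometry. For the classical structure constants in type $A$ such a rule was recently given in \cite{HY}.

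\subsection{Overview of the paper}
Sections~\ref{s:prelim} and~\ref{s:pos} recall the quantum Chevalley formula and what we need from \cite{R1}. The main theorem is stated in Section~\ref{s:main}.

Its first part is the product formula, proved in Section~\ref{s:one}. We rescale the Chevalley operators so that they range over a compact set of irreducible nonnegative matrices. The upper bound used there is a form of the filtration of Leung and Li \cite{LL}, and the weights resemble the ideal fillings by which Judd \cite{Ju} described tropical critical points.

Section~\ref{s:semi} extends Theorem~\ref{t:Ha} from the orthant to the solution set of any system of positive equations whose approximate solutions are close to exact ones. The device of adding squares of the equations before applying a theorem of P\'olya type appears in Schweighofer's work \cite{Sch}. For general comparison theorems in semifields see Fritz \cite{Fr}.

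In Section~\ref{s:two} we apply this to the Chevalley equations and prove the second part. In Section~\ref{s:three} we apply it to the Desnanot--Jacobi identities and prove the third. The last section gives a version for superpotentials.

\section{Preliminaries}\label{s:prelim}

Let $G$ be a simply connected semisimple complex group with positive roots $R^+$, simple roots $\alpha_i$ and fundamental weights $\omega_i$ for $i\in I$, and Weyl group $W$. Let $P$ be the parabolic subgroup associated to a proper subset $I_P\subset I$. Put $I^P=I\setminus I_P$ and $k=|I^P|$. Let $R^+_P$ be the set of positive roots supported in $I_P$, and $R^P=R^+\setminus R_P^+$. We write $W^P$ for the minimal representatives of $W/W_P$, and $\bar w\in W^P$ for the representative of $w$. Then $\ell(\bar w)$ is the number of $\beta\in R^P$ with $w\beta<0$.

We work in the ring
\[
A=qH^*(G/P,\R)[\,q_i\inv : i\in I^P\,].
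\]
It has a basis of \emph{Schubert monomials} $q^d\si_w$, where $d\in\Z^{I^P}$ and $w\in W^P$. An element of $A$ is \emph{Schubert positive} if it is a nonzero nonnegative combination of these. A product of Schubert monomials has nonnegative coefficients, since these count rational curves. We abbreviate the divisor class $\si_{s_i}$ to $p_i$, and for a coroot we put $q^{\gamma^\vee}=\prod_{i\in I^P}q_i^{\langle\omega_i,\gamma^\vee\rangle}$.

\subsection{The quantum Chevalley formula}
Let $[\,\cdot\,]$ be $1$ or $0$ according as the enclosed statement is true or false. For $w\in W^P$ and $\gamma\in R^P$ put $\epsilon=[w\gamma<0]$ and
\[
\delta_\beta=\delta_\beta(w,\gamma)=[ws_\gamma\beta<0]-[w\beta<0]+\epsilon\langle\beta,\gamma^\vee\rangle,\qquad\beta\in R^+ .
\]
Call $(w,\gamma)$ an \emph{edge} from $w$ to $\overline{ws_\gamma}$ if $\sum_{\beta\in R^P}\delta_\beta=1$. This says that $q^{\epsilon\gamma^\vee}\si_{\overline{ws_\gamma}}$ has degree $\ell(w)+1$. The formula of Peterson, Fulton and Woodward \cite{FW} reads
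\begin{equation}\label{e:chev}
p_i\,\si_w=\sum_{\text{edges }(w,\gamma)}\langle\omega_i,\gamma^\vee\rangle\,q^{\epsilon\gamma^\vee}\si_{\overline{ws_\gamma}}
=:\sum_{w'\in W^P}M_i(w,w')\,\si_{w'} .
\end{equation}
The directed graph on $W^P$ with these edges is strongly connected. Equivalently, the matrix of multiplication by $c_1(G/P)$ at $q=1$ is irreducible \cite{CL}.

\section{Schubert positivity and total positivity}\label{s:pos}

Let $X_{P,>0}$ be the set of $\R$-algebra homomorphisms $A\to\R$ which are positive on all Schubert monomials. We recall the argument of \cite[Section 9]{R1}. For $q\in\R_{>0}^k$ the matrix $\sum_iM_i$ is nonnegative and irreducible. Its Perron--Frobenius eigenvalue is simple, so its positive eigenvector is a common eigenvector of all the multiplication matrices. Normalized to have entry $1$ at $w=1$, this vector lists the values of the $\si_w$ at the unique point of $X_{P,>0}$ over $q$.

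We therefore identify $X_{P,>0}$ with $\R_{>0}^k$. Elements of $A$ give semi-algebraic functions on it. It follows in particular that the Schubert positive elements form a multiplicative set $S$. For positive functions we write $f\asymp g$ if $f/g$ lies between two positive constants.

\subsection{Toeplitz matrices}\label{s:toep}
Let $G=SL_n$ and $I^P=\{n_1<\dots<n_k\}$, with $n_0=0$ and $n_{k+1}=n$. Let $w_P$ and $w_0$ be the longest elements of $W_P$ and $W$, and $B^+$ the group of invertible upper-triangular matrices. Peterson's isomorphism identifies the spectrum of $A\otimes\C$ with $X_P=X\cap B^+w_Pw_0B^+$. We use the following results of \cite{R1}.
\begin{enumerate}
\item[(T1)] $X_{P,>0}$ is the set of totally nonnegative matrices in $X_P$ (Theorem 7.2).
\item[(T2)] On $X_{P,>0}$ the $j$-th quantum parameter equals $\theta_j/\theta_{j-1}$, where $\theta_j=(\Delta_{n_{j+1}}/\Delta_{n_j})^{1/(n_{j+1}-n_j)}$ (Lemma 5.1). The minors $\Delta_{n_1},\dots,\Delta_{n_k}$ also identify $X_{P,>0}$ with $\R_{>0}^k$.
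\item[(T3)] Let $m\in I^P$, and let $w$ have no descent other than $m$. Then $\Delta_m\si_w$ is the minor with columns $1,\dots,n-m$ and rows $w(m+1),\dots,w(n)$ (Propositions 11.1 and 11.3).
\end{enumerate}
Let $D_P$ be the set of pairs $(a,b)$ such that $1\le a\le n-n_j$ and $1\le b\le n_j$ for some $j$.

\section{Statement of the main theorem}\label{s:main}

Let $\rho=(\rho_i)_{i\in I^P}\in\R_{>0}^k$. For $\beta\in R^P$ let $\rho_\beta$ be the minimum of the $\rho_i$ over those $i\in I^P$ which lie in the support of $\beta$. Define
\[
m_w(\rho)=\prod_{\beta\in R^P,\ w\beta<0}\rho_\beta,
\qquad
Q_i(\rho)=\prod_{\beta\in R^P}\rho_\beta^{\langle\beta,\alpha_i^\vee\rangle},
\qquad Q=(Q_i)_{i\in I^P}.
\]

\begin{defn}
A function $f$ on $X_{P,>0}$ is \emph{Harnack} if it is positive and there is a constant $C$ such that $f(q)\le Cf(q')$ whenever $\frac12\le q_i/q_i'\le2$ for all $i$.
\end{defn}

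\begin{thm}\label{t:main}
\begin{enumerate}
\item The map $Q$ is a homeomorphism of $\R_{>0}^k$. There is a constant $C$, depending only on $G/P$, such that for all $\rho$ and all $w\in W^P$,
\[
C\inv m_w(\rho)\le\si_w(Q(\rho))\le C\,m_w(\rho).
\]
\item Let $f\in A$. There is a Schubert positive $g$ with $gf$ Schubert positive if and only if $f$ is Harnack. There is a Schubert positive $g$ with $gf=0$ if and only if $f$ vanishes on $X_{P,>0}$.
\item Let $G=SL_n$. A function on $X_{P,>0}$ is a quotient of two Schubert positive elements if and only if it is a subtraction-free expression in the minors $T_{a,b}$ with $(a,b)\in D_P$.
\end{enumerate}
\end{thm}

\begin{rem}
For $SL_3/B$ and $\rho_1\ge\rho_2$ we have $Q=(\rho_1^2,\r_2^3/\rho_1)$, where $\r_2=\rho_2$, and (1) gives for instance $\si_{w_0}\asymp\rho_1\rho_2^2$. Positivity alone is not enough in (2), since $(q_1-q_2)^2+1$ is positive but not Harnack.
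\end{rem}

\begin{proof}[Proof of Proposition~\ref{p:intro}]
Take $P=B$. Then $A$ is $\R[h_1,\dots,h_{n-1}]$ with the $\Delta_b$ inverted. By Lam and Shimozono \cite{LS} and the rectangle factorization of Lapointe and Morse \cite{LM}, the Schubert monomials are exactly the products of an $(n-1)$-Schur function with a Laurent monomial in the $\Delta_b$, and multiplication by $\Delta_b$ takes $(n-1)$-Schur functions to $(n-1)$-Schur functions. So (b) says that $f$ is a quotient of Schubert positive elements. By (T2), condition (c) says that $f$ is Harnack. The set $X_{>0}$ has dimension $n-1$, so an identity which holds on it holds on $X$. The proposition now follows from parts (2) and (3).
\end{proof}

\section{Proof of Theorem \ref{t:main}.(1)}\label{s:one}

\begin{lem}\label{l:pairs}
Let $(w,\gamma)$ be an edge. Then $\delta_\gamma=1$, and $\delta_\beta=0$ for $\beta\in R_P^+$. The other roots on which $\delta$ is nonzero fall into pairs $\beta,\ \beta'=\beta+m\gamma$ with $m>0$ and $\delta_{\beta'}=-\delta_\beta>0$.
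\end{lem}

\begin{proof}
Directly from the definition, $\delta_\gamma=1$, and $\delta_\beta=0$ if $s_\gamma\beta=\beta$. The remaining positive roots are paired by $\beta\mapsto\pm s_\gamma\beta$. There are two kinds of pairs.

In the first, $\beta+\beta'=m\gamma$ with $m=\langle\beta,\gamma^\vee\rangle=\langle\beta',\gamma^\vee\rangle\ge1$. Then
\[
\delta_\beta=\delta_{\beta'}=1+\epsilon m-[w\beta<0]-[w\beta'<0]\ge0,
\]
because $w\beta$ and $w\beta'$ cannot both be negative when $\epsilon=0$. At least one of $\beta,\beta'$ lies in $R^P$.

In the second, $\beta'=s_\gamma\beta=\beta+m\gamma$ with $m\ge1$. Then
\[
\delta_{\beta'}=-\delta_\beta=[w\beta<0]-[w\beta'<0]+\epsilon m\ge0,
\]
because $w\beta'<0$ implies $w\beta<0$ when $\epsilon=0$. Here $\beta'\in R^P$.

So every pair makes a nonnegative contribution to $\sum_{\beta\in R^P}\delta_\beta$. As this sum equals $\delta_\gamma$, all these contributions vanish. Hence $\delta$ vanishes on the pairs of the first kind, and on those of the second kind with $\beta\in R_P^+$.
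\end{proof}

The set $R^P$ and the function $\beta\mapsto\rho_\beta$ are $W_P$-invariant. Hence $m_w=m_{\bar w}$, and $Q_i=1$ for $i\in I_P$. At $q=Q(\rho)$ we get for every edge
\begin{equation}\label{e:edge}
\frac{q^{\epsilon\gamma^\vee}m_{\overline{ws_\gamma}}}{m_w}
=\prod_{\beta\in R^P}\rho_\beta^{\delta_\beta}\le\rho_\gamma .
\end{equation}
The inequality follows from the lemma and $\rho_{\beta+m\gamma}\le\rho_\beta$. Call the edge \emph{tight} for $\rho$ if equality holds.

\begin{lem}\label{l:tight}
For every $\rho$ the tight edges form a strongly connected graph on $W^P$.
\end{lem}

\begin{proof}
We use induction on $k$. If $k=1$, all $\rho_\beta$ are equal and every edge is tight. Otherwise choose $j\in I^P$ with $\rho_j$ minimal, and let $P'$ be the maximal parabolic with $I^{P'}=\{j\}$. Then $\rho_\beta=\rho_j$ for all $\beta\in R^{P'}$. Each $w\in W^P$ is uniquely $uv$ with $u\in W^{P'}$ and $v\in W_{P'}\cap W^P$.

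Let $\gamma\in R^+_{P'}\cap R^P$. Since $u$ preserves the signs of roots of the Levi subgroup of $P'$, we have $\delta_\beta(uv,\gamma)=\delta_\beta(v,\gamma)$ for $\beta\in R^+_{P'}$. Since $s_\gamma$ permutes $R^{P'}$, the sum of the $\delta_\beta(uv,\gamma)$ over $R^{P'}$ is zero. So $(uv,\gamma)$ is a tight edge whenever $(v,\gamma)$ is a tight edge for the root system of that Levi subgroup. By induction, each fibre of $W^P\to W^{P'}$ is strongly connected by tight edges.

Next let $(u,\gamma)$ be an edge for $P'$. Lemma~\ref{l:pairs} for $P'$ gives $\delta_\beta=0$ on $R^+_{P'}$. Thus $(u,\gamma)$ is also an edge for $P$, and the product in \eqref{e:edge} equals $\rho_j=\rho_\gamma$. So every edge for $P'$ lifts to a tight edge between the corresponding fibres. The graph for $P'$ is strongly connected, and the lemma follows.
\end{proof}

For $q=Q(\rho)$ define a matrix $N=N(\rho)$ and a vector $v$ by
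\[
N(w,w')=\sum_{i\in I^P}\frac{M_i(w,w')\,m_{w'}}{\rho_i\,m_w},
\qquad v_w=\frac{\si_w}{m_w}.
\]
If $\langle\omega_i,\gamma^\vee\rangle\ne0$ then $\rho_\gamma\le\rho_i$, with equality for at least one such $i$. By \eqref{e:edge} the row sums of $N$ are therefore at most a constant $C_0$, and each tight edge gives an entry at least $1$. By Lemma~\ref{l:tight}, the closure $\mathcal N$ of the set of all $N(\rho)$ is \emph{a compact set of irreducible nonnegative matrices}.

By \eqref{e:chev} we have $Nv=\lambda v$ with $\lambda=\sum_i p_i/\rho_i$. Looking at a largest entry of $v$ shows that $\lambda\le C_0$. Hence $v_{w'}\le C_0v_w$ along every tight edge from $w$ to $w'$. Since $v_1=1$, Lemma~\ref{l:tight} gives the estimate in (1) with $C=C_0^{|W^P|}$. In particular
\begin{equation}\label{e:prho}
p_i(Q(\rho))\asymp\rho_i .
\end{equation}

In logarithmic coordinates $Q$ is continuous, piecewise linear and positively homogeneous. If $Q(\rho)=Q(\rho')$, then $Q(\rho^t)=Q(\rho'^{\,t})$ for all $t>0$, and \eqref{e:prho} forces $\rho=\rho'$. By invariance of domain $Q$ is open, and by homogeneity it is then surjective. This proves (1).\qed

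From now on we regard $\rho=Q\inv(q)$ as a function on $X_{P,>0}$.

\section{Stable systems of positive equations}\label{s:semi}

A \emph{positive} Laurent polynomial will mean a nonzero one with nonnegative real coefficients. Let $L$ be either the localization $S\inv A$ or the ring of all real functions on $X_{P,>0}$. In both cases an element of $L$ gives a function on $X_{P,>0}$, and bounds refer to this function.

Let $z_1,\dots,z_m\in L$ be Schubert monomials in the first case and positive functions in the second. Let $K\subset L$ be the semifield of subtraction-free expressions in them. Let $\mathcal O_K$ be the real span of the bounded elements of $K$, which is a ring. Let $Z\subset\R_{>0}^m$ be the image of $X_{P,>0}$ under $(z_1,\dots,z_m)$.

\begin{defn}
We call $K$ \emph{stable} if there are finitely many relations $F_j(z)=G_j(z)$ in $L$, with $F_j$ and $G_j$ positive Laurent polynomials, which have the following property. For every $\varepsilon>0$ there is $\delta>0$ such that any point of $\R_{>0}^m$ at which all $|\log(F_j/G_j)|<\delta$ lies within $\varepsilon$ of $Z$ in logarithmic coordinates.
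\end{defn}

\begin{lem}\label{l:polya}
Suppose that $K$ is stable. If $f\in\mathcal O_K$ and $\inf f>0$, then $f\in K$.
\end{lem}

\begin{proof}
Let $K_0$ be the semifield of subtraction-free functions of $m$ independent variables, and $\mathcal O_0$ the span of its bounded elements. Substitution defines a homomorphism $\pi$ from the ring spanned by $K_0$ to $L$. In logarithmic coordinates the logarithm of an element of $K_0$ is Lipschitz, so every element of $\mathcal O_0$ is Lipschitz.

Suppose first that $f=\pi(f_0)$ with $f_0\in\mathcal O_0$, and let $c=\inf f$. Then $f_0\ge c/2$ within some distance $\varepsilon$ of $Z$. Outside this neighbourhood, stability bounds
\[
E=\sum_j\Big(\frac{F_j-G_j}{F_j+G_j}\Big)^2
\]
below by a positive constant. So for large $C$ the function $f_0+CE$ lies between two positive constants on all of $\R_{>0}^m$. It can be written with a positive denominator, and hence lies in $K_0$ by Theorem~\ref{t:Ha}. Since $\pi(E)=0$, we get $f\in K$.

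It remains to show that $\mathcal O_K\subset\pi(\mathcal O_0)$. Let $a=\pi(a_0)$ with $a_0\in K_0$, and suppose $a\le C-1$. The case just proved applies to $f_0=(C-a_0)/(1+a_0)$, and shows that $C-a=\pi(b_0)$ for some $b_0\in K_0$. Then $a$ is the image of the bounded element $Ca_0/(a_0+b_0)$.
\end{proof}

Let $K_\si\subset S\inv A$ be the semifield of quotients of Schubert positive elements. It is generated by the $q_i$ and the $\si_w$ with $w\ne1$.

\begin{lem}\label{l:stable}
The semifield $K_\si$ is stable.
\end{lem}

\begin{proof}
We use the relations \eqref{e:chev}. Take a sequence of positive tuples $(q,\si')$ which satisfy them up to factors tending to $1$. Put $\rho=Q\inv(q)$ and $v'_w=\si'_w/m_w(\rho)$, with $v'_1=1$. Then $N(\rho)v'=\lambda'v'$ holds entrywise up to factors tending to $1$, where $\lambda'=\sum_i\si'_{s_i}/\rho_i$. As in Section~\ref{s:one}, $\lambda'$ is bounded and the entries of $v'$ lie between positive constants.

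Consider any subsequence along which $N(\rho)$, $\lambda'$, $v'$ and the exact eigenvector $v$ converge. The limits of $v$ and $v'$ are normalized positive eigenvectors of the same matrix in $\mathcal N$, so they are equal. Thus $\si'_w/\si_w(q)\to1$.
\end{proof}

\begin{prop}\label{p:all}
A stable semifield $K$ of functions on $X_{P,>0}$ which contains the $q_i$ and the $p_i$ contains every Schubert class.
\end{prop}

\begin{proof}
For $\beta\in R^P$ put $\tilde\rho_\beta=(\sum_ip_i\inv)\inv$, summing over the $i\in I^P$ in the support of $\beta$. Let $\tilde m_w$ be the product of the $\tilde\rho_\beta$ with $w\beta<0$. Then $\tilde m_w\in K$, and $\tilde m_w\asymp m_w$ by \eqref{e:prho}. The matrix
\[
\tilde N(w,w')=\frac1k\sum_{i\in I^P}\frac{M_i(w,w')\,\tilde m_{w'}}{p_i\,\tilde m_w}
\]
has entries in $K\cup\{0\}$, within constant factors of the entries of $N$. It fixes the positive vector $(\si_w/\tilde m_w)_w$. So its values lie in a compact set of irreducible nonnegative matrices of spectral radius $1$.

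For each matrix in this set, Perron--Frobenius theory says that the adjugate $J$ of $\mathrm{Id}-\tilde N$ has positive entries, and that its columns are multiples of the positive eigenvector. By compactness the entries of $J$ have positive infimum on $X_{P,>0}$. They are polynomials in the entries of $\tilde N$, so they lie in $\mathcal O_K$. By Lemma~\ref{l:polya} they lie in $K$. Finally $\si_w=\tilde m_wJ(w,1)/J(1,1)$.
\end{proof}

\section{Proof of Theorem \ref{t:main}.(2)}\label{s:two}

The map $Q\inv$ is Lipschitz in logarithmic coordinates, so by (1) every Schubert monomial is Harnack. Sums, products and quotients of Harnack functions are Harnack. This gives the first ``only if'' statement, and the second is clear. For the converses we study $A$ at the boundary of $X_{P,>0}$.

\subsection{Charts at infinity}
Let $\tau\subset\R^k$ be a cone generated by a basis $e_1,\dots,e_k$ of $\Z^k$, and contained in one of the closed chambers obtained by ordering the coordinates. Let $U_\tau\subset X_{P,>0}$ be the set where $\log\rho\in\tau$. The equation $\log\rho=-\sum_j(\log y_j)e_j$ identifies $U_\tau$ with the cube $(0,1]^k$.

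On $U_\tau$ the $\rho_\beta$, $m_w$ and $q_i$ are Laurent monomials in $y$. Such a monomial is bounded on the cube exactly when its exponents are nonnegative. Hence $N$ is a polynomial in $y$. Its values on $[0,1]^k$ lie in $\mathcal N$, so its normalized Perron--Frobenius eigenvector $v(y)$ is positive and real analytic on a neighbourhood of $[0,1]^k$.

Let $A_\tau\subset A$ be the span of the Schubert monomials which are bounded on $U_\tau$.

\begin{lem}\label{l:local}
Let $f_1,f_2\in A$, and suppose that $f_1=hf_2$ on $U_\tau$, where $h$ is analytic near $[0,1]^k$. Then there are finitely many $a_j,b_j\in A_\tau$ such that $b_jf_1=a_jf_2$ in $A$ and $\sum_jb_j^2$ has positive infimum on $U_\tau$.
\end{lem}

\begin{proof}
Since $Q$ is injective, the monomial map $y\mapsto q$ is an isogeny of complex tori. Let $\Gamma$ be its kernel. It acts on $A'=A\otimes_{\R[q^{\pm1}]}\C[y^{\pm1}]$ with invariants $A\otimes\C$. Put $v_w=\si_w/m_w\in A'$ and
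\[
\mathcal R=\bigoplus_{w\in W^P}\C[y]\,v_w\subset A'.
\]
If $q^d\si_w$ occurs in $\si_u\si_{u'}$, then it is at most $\si_u\si_{u'}$ on $X_{P,>0}$. By (1) the monomial $q^dm_w/(m_um_{u'})$ is then bounded on $U_\tau$, so it lies in $\C[y]$. Thus $\mathcal R$ is a ring, finite and free over $\C[y]$. It is $\Gamma$-stable, and by (1) its invariants are $A_\tau\otimes\C$. Some power of $y_1\cdots y_k$ is a Laurent monomial in $q$. After multiplying $f_1$ and $f_2$ by a suitable such unit we may assume that they lie in $A_\tau$.

Fix $y_0\in[0,1]^k$. By continuity $(y_0,v(y_0))$ is a point $\xi$ of $\operatorname{Spec}\mathcal R$. On the fibre of $\mathcal R$ over $y_0$, multiplication by $\sum_iv_{s_i}$ has matrix $N(y_0)$. The value of this element at $\xi$ is the Perron--Frobenius eigenvalue, which is algebraically simple. So the fibre is reduced at $\xi$, and $\mathcal R$ is \'etale over $\C[y]$ at $\xi$. The completed local ring is therefore $\C[[y-y_0]]$, and $v_w$ maps to the Taylor series of $v_w(y)$. In this ring $f_1$ is a multiple of $f_2$. By faithful flatness the same is true in the local ring $\mathcal R_\xi$.

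Hence the $\Gamma$-stable ideal $\{b\in\mathcal R: bf_1\in f_2\mathcal R\}$ has no zero on the finite set $\Gamma\xi$. Choose an element of it which is nonzero at every point of $\Gamma\xi$, and let $b$ be the product of its conjugates, scaled so that $b(\xi)=1$. Then $bf_1=af_2$ for some $a\in\mathcal R$. After averaging $a$ over $\Gamma$ and taking real parts, we have $a,b\in A_\tau$. The function $b$ is continuous on $[0,1]^k$ and nonzero at $y_0$. The lemma follows by compactness of the cube.
\end{proof}

\subsection{The growth of a Harnack element}

\begin{lem}\label{l:growth}
Let $f\in A$ be Harnack. There is a complete fan of cones $\tau$ as above, and there are $c_\tau\in\Z^k$, such that $f/\rho^{c_\tau}$ extends from $U_\tau$ to a positive analytic function near $[0,1]^k$. Moreover $f\asymp\mu$ for some $\mu\in K_\si$.
\end{lem}

\begin{proof}
Since $f$ is positive and semi-algebraic, the limit
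\[
\psi(\lambda)=\lim_{t\to\infty}\frac{\log f(t^\lambda q_0)}{\log t}
\]
exists for every rational $\lambda$ and every $q_0\in\R_{>0}^k$. By the Harnack condition it does not depend on $q_0$ and is Lipschitz in $\lambda$. Extend it continuously to $\R^k$.

The element $f$ satisfies a monic equation $\sum_jg_j(q)f^j=0$ over $\R[q^{\pm1}]$. For rational $\lambda$ outside finitely many hyperplanes, each nonzero $g_j$ has a single dominant monomial $q^{d_j}$ along the ray. Two terms of the equation must grow at the same rate, so
\[
\psi(\lambda)=\langle d_j-d_{j'},\lambda\rangle/(j'-j)
\]
for some $j\ne j'$. Thus the continuous function $\psi$ agrees at every point with one of finitely many rational linear forms, and so it is piecewise linear on a rational fan. The same holds for the function $\varphi$ obtained by composing $\psi$ with $Q$ in logarithmic coordinates. Choose a complete unimodular fan which refines the chambers and on whose cones $\varphi$ is linear.

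Fix a maximal cone $\tau$. On $U_\tau$ the function $f$ is a combination of the $v_w(y)$ with Laurent polynomial coefficients. So $f=y^ch$, where $c\in\Z^k$ and $h$ is analytic near $[0,1]^k$ and does not vanish identically on any facet $y_j=0$. Letting $y_j\to0$ from a general point gives $\varphi(e_j)=-c_j$.

Suppose that $h(y_0)=0$ for some $y_0\in[0,1]^k$. Since $f$ is positive, the set $J$ of vanishing coordinates of $y_0$ is nonempty. Replace these coordinates by $1/t$. Along the resulting ray $h=O(1/t)$, and hence
\[
\varphi\Big(\sum_{j\in J}e_j\Big)\le-1-\sum_{j\in J}c_j .
\]
This contradicts the linearity of $\varphi$ on $\tau$. So $h$ is positive on the closed cube, and the first assertion holds with $\rho^{c_\tau}=y^c$.

It follows that $f\asymp\exp\varphi(\log\rho)$, and that $\varphi$ has integer slopes. Such a function is a difference of two maxima of integral linear forms. Indeed, it becomes convex after adding a large multiple of $\sum|l|$, where $l$ runs over integral equations of the walls of the fan. So $f\asymp F(\rho)/G(\rho)$ for positive Laurent polynomials $F$ and $G$. By \eqref{e:prho} we may take $\mu=F(p)/G(p)$.
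\end{proof}

\subsection{End of the proof}
We work in $S\inv A$, and write $\mathcal O$ for $\mathcal O_{K_\si}$. Let $f$ be Harnack, and take the fan and the element $\mu$ from Lemma~\ref{l:growth}. Since $p_i=\rho_iv_{s_i}$, the function $f/p^{c_\tau}$ is analytic near the closed cube of $\tau$. Clearing denominators and applying Lemma~\ref{l:local}, we obtain equations
\[
b_{\tau,j}\cdot\frac f\mu=a'_{\tau,j},\qquad\text{where}\quad a'_{\tau,j}=a_{\tau,j}\,\frac{p^{c_\tau}}{\mu}.
\]
For fixed $\tau$, all the $a'_{\tau,j}$ and $b_{\tau,j}$ are real combinations of finitely many elements of $K_\si$ which are bounded on $U_\tau$. Let $d_\tau$ be $1$ plus the sum of these elements. Then $a'_{\tau,j}/d_\tau$ and $b_{\tau,j}/d_\tau$ lie in $\mathcal O$, and $d_\tau$ is bounded on $U_\tau$. Therefore
\[
b=\sum_{\tau,j}\frac{b_{\tau,j}^2}{d_\tau^2}
\qquad\text{and}\qquad
b\cdot\frac f\mu=\sum_{\tau,j}\frac{a'_{\tau,j}b_{\tau,j}}{d_\tau^2}
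\]
lie in $\mathcal O$. The sets $U_\tau$ cover $X_{P,>0}$, so $\inf b>0$. Since $f\asymp\mu$, also $\inf bf/\mu>0$. By Lemmas~\ref{l:polya} and~\ref{l:stable} both elements lie in $K_\si$. Hence $f\in K_\si$, which means that $gf\in S$ for some $g\in S$.

Now suppose that $f$ vanishes on $X_{P,>0}$. Take any complete fan of cones $\tau$ as above and apply Lemma~\ref{l:local} with $f_1=f$ and $f_2=0$. The same construction gives $b\in K_\si$ with $bf=0$. So $f=0$ in $S\inv A$, and (2) is proved.\qed

\section{Proof of Theorem \ref{t:main}.(3)}\label{s:three}

All identities in this section are between functions on $X_{P,>0}$, and we use the notation of Section~\ref{s:toep}.

Let $m\in I^P$. The minor with rows and columns $1,\dots,n-m$ equals $1$, so by (T3) the function $\Delta_m\inv$ is a Schubert class. Let $1\le a\le n-m$ and $1\le b\le m$, and put $c=n-m-a$. Then $T_{a,b}$ is the minor with columns $1,\dots,n-m$ and rows $1,\dots,c,\ c+b+1,\dots,c+b+a$. By (T3) it is a quotient of two Schubert classes. This proves the ``if'' statement, and shows that $T_{a,b}>0$ for $(a,b)\in D_P$.

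Let $K_T$ be the semifield generated by these minors. By Proposition~\ref{p:all} it remains to show that $K_T$ is stable and contains the quantum parameters and the divisor classes.

We have $T_{a,0}=T_{0,b}=1$. All other $T_{a,b}$ outside $D_P$ vanish. Indeed, for such a pair choose $j$ with $n-n_{j+1}<a\le n-n_j$, so that $b>n_j$. One of the first $a$ columns of $w_Pw_0$ has its nonzero entry in row $n_j+1\le b$. So the submatrix of $w_Pw_0$ with rows $b+1,\dots,n$ and columns $1,\dots,a$ has rank less than $a$. This rank is constant on $B^+w_Pw_0B^+$.

The Desnanot--Jacobi identity gives
\begin{equation}\label{e:DJ}
T_{a,b}^2=T_{a-1,b}T_{a+1,b}+T_{a,b-1}T_{a,b+1}
\end{equation}
for $(a,b)\in D_P$ with $a+b<n$. We omit any vanishing term on the right. The remaining points of $D_P$ are the \emph{corners} $(n-n_j,n_j)$.

\begin{lem}
The semifield $K_T$ is stable.
\end{lem}

\begin{proof}
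Let $(T'_{a,b})_{(a,b)\in D_P}$ be positive numbers which satisfy \eqref{e:DJ} up to factors between $e^{-\delta}$ and $e^{\delta}$. By (T2) there is a point of $X_{P,>0}$ whose minors $T_{a,b}$ agree with them at the corners. Put $u=\log(T'/T)$ on $D_P$, and $u=0$ on the axes. At each point of $D_P$ other than a corner,
\[
2u_{a,b}\le\delta+\max(u_{a-1,b}+u_{a+1,b},\ u_{a,b-1}+u_{a,b+1}),
\]
where the maximum is over the terms present in \eqref{e:DJ}. So at such a point the function $u_{a,b}+\delta(a+b)^2$ is strictly less than its average over two neighbours. Its maximum is therefore attained at a corner or on an axis, and $u\le\delta n^2$. The same argument applies to $-u$.
\end{proof}

\begin{lem}
The quantum parameters and the divisor classes lie in $K_T$.
\end{lem}

\begin{proof}
For $0\le j\le k$ put $(a,b)=(n-n_{j+1},n_j)$ and $d=n_{j+1}-n_j$. By \eqref{e:DJ} and the vanishing above, the sequences $T_{a+t,b}$ and $T_{a,b+t}$, for $0\le t\le d$, are geometric progressions. Both start at $T_{a,b}$, and they end at $\Delta_{n_j}$ and $\Delta_{n_{j+1}}$ respectively. So $\theta_j=T_{a,b+1}/T_{a+1,b}\in K_T$. By (T2) the quantum parameters lie in $K_T$.

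For $(a,b)\in D_P$ let $V_{a,b}$ be the minor with columns $1,\dots,a$ and rows $b,b+2,\dots,b+a$. Then $V_{1,b}=T_{1,b-1}$ and $V_{a,1}=T_{a-1,1}$. For $a,b\ge2$ consider the three-term Pl\"ucker relation on the rows $1<b<b+1<b+a$, with common rows $b+2,\dots,b+a-1$. It reads
\[
T_{a-1,b-1}V_{a,b}=T_{a,b}V_{a-1,b-1}+T_{a,b-1}T_{a-1,b}.
\]
By induction $V_{a,b}\in K_T$. By (T3) we have $p_m=V_{n-m,m}/\Delta_m$ for $m\in I^P$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Superpotentials}

Proposition~\ref{p:all} also applies, in any type, to a mirror written as a positive Laurent polynomial. The following statement is modelled on the superpotentials of \cite{R2} in Lusztig coordinates, whose positive critical points are studied in \cite{LR}. Its proof is a real version of the uniqueness of the tropical critical point \cite{JR}.

\begin{prop}
Let $\mathcal W=\sum_lc_lq^{d_l}z^{e_l}$ be a Laurent polynomial with $c_l>0$ and $d_l\in\Z_{\ge0}^k$, such that the $e_l$ span $\R^m$. Suppose that for each $q\in\R_{>0}^k$ it has a critical point $z(q)\in\R_{>0}^m$ at which $q_i\,\partial\mathcal W/\partial q_i=p_i(q)$ for all $i$. Then on $X_{P,>0}$ every Schubert class is a subtraction-free expression in $q$ and $z(q)$.
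\end{prop}

\begin{proof}
The semifield generated by $q$ and $z(q)$ contains the $p_i$, so it suffices to prove that it is stable. For each nonzero sign vector of the form $(\operatorname{sgn}\langle e_l,u\rangle)_l$ choose one $u\in\Z^m$ realizing it. As relations take the equations $\sum_l\langle e_l,u\rangle c_lq^{d_l}z^{e_l}=0$, with the negative terms moved to the right.

Suppose that a sequence $(q,z')$ satisfies them up to factors tending to $1$, while $\eta=\log(z'/z(q))$ stays away from $0$. Pass to a subsequence along which each $\langle e_l,\eta\rangle$ converges in $[-\infty,\infty]$. The limits are not all zero. A correction to $\eta$ which tends to $0$ makes the pairings with limit zero vanish exactly, so the signs of the limits are realized by one of the chosen $u$. In the relation for this $u$, replacing $z(q)$ by $z'$ eventually multiplies every term on the left by at least $e^c$ and every term on the right by at most $e^{-c}$, for a fixed $c>0$. This is a contradiction.
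\end{proof}

\end{document}
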